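# Characterizing the Delay Tails Attainable by Retransmission Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Poisson stream of packets of random size $L$ that share one channel. Overlapping transmissions destroy each other, a destroyed packet is resent from the beginning, and a sender learns only whether its own attempt succeeded. Particular protocols of this kind, such as ALOHA, are known to turn light-tailed packets into power law delays. We determine how light the tail of the delay $T$ can be made by *any* protocol, allowing a common clock, common randomness and arbitrary dependence on the packet size.

The answer is a square root law, with the root taken with respect to composition. Let the load be below $1/e$, and let $\Psi$ grow faster than every power and no faster than $\exp(t^\beta)$ for some $\beta<1$. Up to constant rescalings of $\Psi$, the bound $\mathbb P[T>t]\le 1/\Psi(t)$ is attainable if and only if $\Psi(\Psi(x))\le 1/\mathbb P[L\ge x]$. A fixed point inequality extends this criterion to nearly exponential tails. For exponential or Gaussian packets the best tail is *half-exponential*: lighter than every power law and lognormal tail, but heavier than every Weibull tail. Power law packets of index $a>2$ give the optimal delay index $\alpha$ with $\alpha(\alpha+1)=a$. No protocol has an exponential tail at any positive load, even for packets of one fixed size, and for bounded packets the optimum is $\exp(-\Theta(t/\log t))$.

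**Keywords:** Retransmissions, Restarts, Random access, ALOHA, Origins of heavy tails, Power laws, Weibull distributions, Half-exponential functions.

## 1 Introduction

Resending lost data is the simplest way to make a channel reliable, but it can create heavy-tailed delays out of light-tailed inputs. This was observed for restarting jobs in [7, 16] and analyzed in detail by Asmussen et al. [4] and by Jelenković and Tan [11]. In the model of [11], a data unit of size $L$ is resent until it fits into one of a sequence of i.i.d. available periods with tail $\bar G$. The number $N$ of attempts satisfies
$$\mathbb P[N>n]=\mathbb E\big[(1-\bar G(L))^n\big],\tag{1.1}$$
and the functional relation between $\bar G$ and the tail of $L$ decides whether $N$ is very heavy, of Weibull type or nearly exponential. On a shared channel the failures come from other senders. There, ALOHA [1] with finitely many users and exponential packets has power law delays [12].

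These findings led the authors of [11] to call for a redesign of retransmission protocols. For a single link with external failures, fragmentation is a remedy [14]. For a shared channel the basic question has remained: is the heavy tail a defect of particular protocols, or is it forced by retransmission itself, and if so, how heavy must it be?

Work on whole classes of protocols has mostly treated packets of unit size and other objectives. Aldous [2] proved that binary exponential backoff is unstable under Poisson arrivals, and Goldberg and Lapinskas [8] recently extended this to all backoff protocols. With a common clock, Goldberg, MacKenzie, Paterson and Srinivasan [9] obtained bounded mean delay at every load below $1/e$. Cai et al. [6] study the value of such a clock under adversarial arrivals. To our knowledge, the optimal delay tail was not known for any size distribution, including unit size.

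We characterize the attainable tails in Theorem 2.1. The mechanism is the following. A packet of size $x$ needs $x$ consecutive slots in which nobody else starts. New packets cannot sense the channel, so such gaps are either exponentially rare accidents or are planned in advance. A planned gap delays the packets born during it by about $x$. If the delay tail is to be $1/\Psi$, these gaps can fill only a fraction $1/\Psi(x)$ of the time. The long packet therefore waits for about $x\Psi(x)$ slots, and that wait must in turn be as rare as $\Psi$ prescribes. This gives $\mathbb P[L\ge x]\lesssim1/\Psi(x\Psi(x))$. We prove this inequality for all protocols, and we construct protocols that meet it.

The table lists the main consequences. Here $\Lambda(x)=-\log\mathbb P[L\ge x]$, and $h$ solves $h(h(x))=e^x$. Each tail is attained at every load below $1/e$. No protocol improves on it for all large $t$, beyond the constants indicated.

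| Packet sizes | Lightest delay tail |
|---|---|
| $\Lambda(x)=a\log x+O(1)$, $a>2$ | $\Theta(t^{-\alpha})$, where $\alpha(\alpha+1)=a$ |
| $\Lambda(x)\sim\mu(\log x)^{\delta}$, $\delta>1$ | $\exp\big(-(1+o(1))\,\mu^{1/(1+\sqrt\delta)}(\log t)^{\sqrt\delta}\big)$ |
| $\Lambda(x)=\Theta(x^\xi)$, $\xi>0$ | $h(\Theta(t^\xi))^{-\Theta(1)}$ |
| $\log\Lambda(x)=\Theta(x^\gamma)$, $0<\gamma<1$ | $\exp(-\Theta(t^\gamma))$ |
| bounded | $\exp(-\Theta(t/\log t))$ |

Three ingredients have precedents. Our protocol for unit packets starts from a tree of blocks with reserved slots, in the manner of [9]. It adds shared slots with a common, varying transmission probability, an idea that goes back to [5] and is combined with packet ages in [6]. The factor $\log t$ in the lower bound reflects the principle that one slot serves only a few scales of contention, which is familiar from radio networks [3, 15].

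Subsection 1.1 describes the model. Section 2 gives the characterization and then treats very heavy, Weibull and nearly exponential tails in turn. Section 3 discusses engineering implications, and Section 4 contains the deferred proofs.

### 1.1 Description of the Channel

Time is divided into slots $1,2,\dots$. At the start of each slot, an independent Poisson number of packets is born, with mean $\lambda>0$. The sizes are i.i.d. copies of a positive integer random variable $L$, and the load is $\rho=\lambda\mathbb E[L]$. A transmission of a packet of size $\ell$ occupies $\ell$ consecutive slots. It succeeds if no other packet transmits in any of them. Otherwise all of it is lost, as in [11, 12].

A packet that is still present knows only that its earlier attempts have failed. It may therefore plan all its attempts at birth.

**Definition 1.1.** A *protocol* consists of a random seed $\omega$, independent of the arrivals and known to everyone, and a rule for drawing schedules. The *schedule* of a packet of size $\ell$ born in slot $b$ is a finite or infinite increasing sequence of starting slots, none before $b$ and any two at least $\ell$ apart. Its law depends only on $(b,\ell,\omega)$, and schedules are independent given $\omega$ and the arrivals. A packet follows its schedule until its first success.

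The rule may depend on $\lambda$ and on the law of $L$. The *delay* of a packet is the number of slots from its birth through the end of its successful transmission, and is infinite if there is none. Let $T_b$ be the delay of an extra packet, with size distributed as $L$, added in slot $b$. Define
$$\mathbb P[T>t]\triangleq\limsup_{n\to\infty}\frac1n\sum_{b=1}^n\mathbb P[T_b>t].$$
By the Mecke formula for Poisson processes, this is the long run expected fraction of packets whose delay exceeds $t$. Clearly $\mathbb P[T>t]\ge\mathbb P[L>t]$.

Logarithms are natural, and $x$ in $\mathbb P[L\ge x]$ is an integer. Positive constants $C,c,c_1,\dots$ may depend on the model and the protocol, but not on $t$, $x$ or $b$.

## 2 Main Results

### 2.1 Characterization of the Attainable Tails

For a non-decreasing function $\Psi:(0,\infty)\to[1,\infty)$ and $0<c\le1$, define the rescaling
$$\Psi_c(t)\triangleq\Psi(ct)^c .$$
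Call $\Psi$ *attainable* if, for some protocol and some $c$, we have $\mathbb P[T>t]\le1/\Psi_c(t)$ for all large $t$.

**Theorem 2.1.** *Let $\rho<1/e$. Suppose that $\log\Psi(t)/\log t\to\infty$ and that $\log\Psi(t)=O(t/(\log t)^{1+\epsilon})$ for some $\epsilon>0$.*

*i) $\Psi$ is attainable if and only if, for some $c$ and all large $t$,*
$$\mathbb E\big[e^{-t/\Psi_c(L)}\big]\le\frac1{\Psi_c(t)}.\tag{2.1}$$

*ii) If $\log\Psi(t)=O(t^\beta)$ for some $\beta<1$, then $\Psi$ is attainable if and only if, for some $c$ and all large $x$,*
$$\mathbb P[L\ge x]\le\frac1{\Psi_c(\Psi_c(x))}.\tag{2.2}$$

**Remark 1.** The left side of (2.1) is the exponential version of (1.1) with $\bar G=1/\Psi_c$. On a shared channel, the available periods of one packet are delays for the others, so the same function appears on both sides. Neither criterion involves $\lambda$.

The theorem rests on two propositions. The first holds at every load.

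**Proposition 2.1.** *Suppose that a protocol has $\mathbb P[T>t]\le1/\Psi(t)$ for all large $t$, where $\Psi$ is non-decreasing and $\log\Psi(t)=o(t)$. Then, for all large $x$,*
$$\mathbb P[L\ge x]\le\frac{2}{\Psi\big(x\Psi(x/5)/25\big)},\tag{2.3}$$
*and, for all large $x$ and all $t>0$,*
$$\mathbb P[T>t]\ge(1-e^{-\lambda})\,\mathbb P[L\ge x]^2\,e^{-t/\Psi(x/5)}.\tag{2.4}$$

The **proof** is in Subsection 4.1.

**Remark 2.** The proof of (2.3) uses only that *first* transmissions are scheduled as in Definition 1.1 and that a packet must be sent in one piece. Later attempts may use any information at all, including knowledge of the future.

For the second proposition, let $\varphi(u)\triangleq u/\log(e+u)$.

**Proposition 2.2.** *Let $\rho<1/e$, and let $g\ge1$ be non-decreasing with $g(x)/x\to\infty$ and $x\,g(2x)\,\mathbb P[L>x]\to0$. Then some protocol satisfies, for all large $t$,*
$$\mathbb P[T>t]\le C\sum_{j:\,2^j\ge c_1t}\frac1{g(2^j)}+C\,\mathbb E\exp\left(-c_1\,\varphi\Big(\frac t{L\,g(2L)}\Big)\right).\tag{2.5}$$
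*If $L$ is bounded, the first term may be omitted.*

The **proof** is in Subsections 4.3 and 4.4.

**Proof of Theorem 2.1.** *Necessity in i).* Suppose that $\mathbb P[T>t]\le1/\Psi_c(t)$ for large $t$, and put $c'=c/5$. Then $\Psi_{c'}(x)\le\Psi_c(x/5)$. Apply (2.4) to $\Psi_c$ and take square roots. For all $x$ beyond some $x_0$ and all large $t$, this gives
$$\mathbb P[L=x]\,e^{-t/\Psi_{c'}(x)}\le C\,\Psi_c(t)^{-1/2}.$$
Sum over $x_0<x\le t$ and use $\mathbb P[L>t]\le\mathbb P[T>t]$ to obtain
$$\mathbb E\big[e^{-t/\Psi_{c'}(L)}\big]\le e^{-t/\Psi_{c'}(x_0)}+(Ct+1)\,\Psi_c(t)^{-1/2}.$$
By the growth assumptions, the right side is eventually at most $\Psi_c(t)^{-1/5}\le1/\Psi_{c'}(t)$.

*Sufficiency in i).* Assume (2.1). Taking $t=\Psi_c(x)$ there gives, for large $x$,
$$\mathbb P[L\ge x]\le e/\Psi_c(\Psi_c(x)).\tag{2.6}$$
Let $\gamma=\epsilon/(1+\epsilon)$ and $g=\Psi_{\gamma c/2}$. Since $\Psi$ grows faster than every power, $xg(2x)\le C\Psi_c(x)^\gamma$. Together with (2.6), this verifies the assumptions of Proposition 2.2.

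The first term of (2.5) is $O(g(c_1t)^{-1/2})$, because $\sum_jg(2^j)^{-1/2}<\infty$. The exponent in the second term has absolute value at least $c_2t/(\Psi_c(L)^\gamma\log t)$. This is at least $c_2t/(\log t)^{1+\epsilon}$ when $\Psi_c(L)\le(\log t)^{1+\epsilon}$, and at least $c_2t/\Psi_c(L)$ otherwise. By (2.1), the second term is therefore at most
$$C\Psi(t)^{-c_3}+C/\Psi_c(c_2t).$$
Hence $\Psi$ is attainable.

*Part ii).* Inequality (2.6) shows that (2.1) implies (2.2) with $c/2$ in place of $c$. Conversely, assume (2.2), and let $\gamma=(1-\beta)/2$ and $c'=\gamma c$, where we may take $\beta>0$. Then $\Psi_{c'}\le\Psi_c^\gamma$. Applying (2.2) at the least $x$ with $\Psi_c(x)>t$ gives $\mathbb P[\Psi_c(L)>t]\le1/\Psi_c(t)$. Since $1-\gamma>\beta$, for large $t$ we get
$$\mathbb E\big[e^{-t/\Psi_{c'}(L)}\big]\le e^{-t^{1-\gamma}}+\frac1{\Psi_c(t)}\le\frac1{\Psi_{c'}(t)}.\qquad\square$$

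### 2.2 Very Heavy Asymptotics

In Corollaries 2.1–2.4 we assume $\rho<1/e$. For the heaviest size distributions, the two propositions determine the exact exponent.

**Corollary 2.1.** *Let $\mathbb P[L\ge x]=\Theta(x^{-a})$ with $a>2$, and let $\alpha>1$ solve $\alpha(\alpha+1)=a$. Some protocol has $\mathbb P[T>t]=O(t^{-\alpha})$, and none has $\mathbb P[T>t]=o(t^{-\alpha})$.*

**Proof.** Take $g(x)=x^\alpha$ in Proposition 2.2. The first term of (2.5) is $O(t^{-\alpha})$. The second is at most $C\,\mathbb E\min\{1,(L^{1+\alpha}/t)^{\alpha+1}\}$. This is $O(t^{-\alpha})$ because $\mathbb P[L^{1+\alpha}>s]=O(s^{-\alpha})$.

Conversely, if $\mathbb P[T>t]\le\epsilon t^{-\alpha}$ for large $t$, then (2.3) gives $\mathbb P[L\ge x]\le C\epsilon^{1+\alpha}x^{-a}$ for large $x$, with $C$ depending only on $\alpha$. So $\epsilon$ is bounded away from zero. $\square$

**Corollary 2.2.** *Let $\Lambda(x)\sim\mu(\log x)^\delta$ with $\mu>0$ and $\delta>1$. Put $\sigma=\sqrt\delta$ and $r=\mu^{1/(1+\sigma)}$. Then*
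$$\max_{\text{protocols}}\ \liminf_{t\to\infty}\frac{-\log\mathbb P[T>t]}{(\log t)^\sigma}=r.$$

**Proof.** If $\mathbb P[T>t]\le\exp(-r'(\log t)^\sigma)$ for large $t$, with $r'>0$, then (2.3) gives $(r')^{1+\sigma}\le\mu$.

For attainment, take $g(x)=\exp(r(\log x)^\sigma)$. The first term of (2.5) is $\exp(-(r+o(1))(\log t)^\sigma)$. In the second term, the event $Lg(2L)\le t/(\log t)^{2\sigma}$ contributes a negligible amount. On its complement, $(\log L)^\sigma\ge(1-o(1))(\log t)/r$. This has probability at most $\exp(-(1-o(1))\mu r^{-\sigma}(\log t)^\sigma)$, and $\mu r^{-\sigma}=r$. $\square$

Exponential and Gaussian sizes lead to a scale strictly between the lognormal and Weibull ones. A *half-exponential* function is an increasing solution of $h(h(x))=e^x$. Kneser [13] constructed an analytic solution, but an elementary one suffices here. Set $h(x)=x+\frac12$ on $[0,\frac12]$ and $h(x)=e^{x-1/2}$ on $[\frac12,1]$, and extend by $h(e^x)=e^{h(x)}$.

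This function satisfies $h(x)\ge x+\frac12$ and commutes with $\exp$. Hence $h(t)\ge\exp^{(4)}(\log^{(4)}t+\frac12)$ for large $t$, where the superscripts denote iteration. It follows that $\log h(t)$ exceeds every power of $\log t$. Since $\log h$ is the inverse function of $h$, also $\log h(t)=t^{o(1)}$.

**Corollary 2.3.** *Let $\Lambda(x)=\Theta(x^\xi)$ with $\xi>0$. There are constants $c,C>0$ such that some protocol has $\mathbb P[T>t]\le h(ct^\xi)^{-c}$ for all large $t$, and none has $\mathbb P[T>t]\le h(Ct^\xi)^{-C}$ for all large $t$.*

**Proof.** Let $\Psi(t)=h(t^\xi)^{1/\xi}$ for large $t$, so that $\Psi(\Psi(x))=\exp(x^\xi/\xi)$. Since $\Psi_c(\Psi_c(x))\le\Psi(\Psi(cx))$, condition (2.2) holds for small $c$.

If $\mathbb P[T>t]\le1/\Psi(Kt)$ for large $t$, with $K\ge1$, then (2.3) gives $\mathbb P[L\ge x]\le2/\Psi(\Psi(Kx/5))$ for large $x$. This is false when $K$ is large. $\square$

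### 2.3 Medium Heavy (Weibull) Asymptotics

By (2.3), a Weibull delay tail requires doubly exponentially light packet sizes. Such sizes also suffice.

**Corollary 2.4.** *Let $\log\Lambda(x)=\Theta(x^\gamma)$ with $0<\gamma<1$. There are constants $c,C>0$ such that some protocol has $\mathbb P[T>t]\le e^{-ct^\gamma}$ for all large $t$, and none has $\mathbb P[T>t]\le e^{-Ct^\gamma}$ for all large $t$.*

**Proof.** Repeat the preceding proof with $\Psi(t)=\exp(t^\gamma)$, for which $\Psi(\Psi(x))=\exp(\exp(\gamma x^\gamma))$. $\square$

### 2.4 Nearly Exponential Asymptotics

In the model of [11], bounded data units that can fit into an available period have exponentially bounded delays; see also [10]. On a shared channel a heavy tail remains even then.

**Theorem 2.2.** *i) For every $\lambda>0$, every size distribution and every protocol,*
$$\mathbb P[T>t]\ge\exp(-15\,t/\log t)\quad\text{for all large }t.$$
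*In particular, $e^{\epsilon t}\,\mathbb P[T>t]\to\infty$ for every $\epsilon>0$.*

*ii) If $L$ is bounded and $\rho<1/e$, then some protocol has $\mathbb P[T>t]\le\exp(-ct/\log t)$ for some $c>0$ and all large $t$.*

The **proof** of i) is in Subsection 4.2. Part ii) is Proposition 2.2 with $g(x)=x^2$.

**Remark 3.** For unbounded $L$, we do not give a full criterion in the narrow range between $\log\Psi(t)=t/(\log t)^{1+\epsilon}$ and $t/\log t$. The lower bounds hold at all loads, but we make no attainment claim for $\rho\ge1/e$.

## 3 Engineering Implications

The power laws that arise with exponential packets can be designed away. A published calendar of windows, with rare long windows for long packets, makes every moment of the delay finite at any load below $1/e$. No sender has to listen to the channel.

This approach has a firm limit. A central first-come first-served scheduler would give the same traffic an exponential delay tail, whereas no retransmission protocol achieves even a Weibull tail. By Remark 2, better backoff rules or richer feedback after the first attempt do not help. To get past (2.3), a system must break packets into pieces, let new packets obtain information before they transmit, or protect long transmissions from collisions.

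Bounding the packet size improves the optimal tail from half-exponential to nearly exponential. Reaching a truly exponential tail requires more feedback than acknowledgements alone. These conclusions are asymptotic: our constructions have large constants, which we have not tried to optimize.

## 4 Proofs

### 4.1 Proof of Proposition 2.1

Fix an even integer $y\ge2$, and let $I_i=\{(i-1)y+1,\dots,iy\}$. Call $I_i$ *clear* if no packet born in $I_i$ starts its first transmission in $I_i$. Given $\omega$, the number of packets that do so is Poisson with some mean $\mu_i$.

If $\mu_i>\lambda y/4$, then $I_i$ is clear with conditional probability at most $e^{-\lambda y/4}$. Suppose instead that $\mu_i\le\lambda y/4$. On average, $\lambda y/2$ packets are born in the first half of $I_i$. So on average at least $\lambda y/4$ of them do not start in $I_i$, and each of these has delay greater than $y/2$. Thus $\sum_{b\in I_i}\mathbb P[T_b>y/2\mid\omega]\ge y/4$. Combining the two cases and averaging over $\omega$ gives
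$$\mathbb P[I_i\text{ is clear}]\le e^{-\lambda y/4}+\frac4y\sum_{b\in I_i}\mathbb P[T_b>y/2].$$

For an integer $t$, let $\nu_b$ be the number of clear intervals inside $\{b+1,\dots,b+t-1\}$. Each interval is counted for at most $t$ values of $b$. Hence
$$\limsup_{n\to\infty}\frac1n\sum_{b=1}^n\mathbb E[\nu_b]\le\bar\nu\triangleq\frac ty\Big(e^{-\lambda y/4}+4\,\mathbb P[T>y/2]\Big).\tag{4.1}$$

Call a packet *long* if its size is at least $2y$, and put $p=\mathbb P[L\ge2y]$. If a long packet born in slot $b$ has delay at most $t$, its successful transmission covers some $I_i\subset\{b+1,\dots,b+t-1\}$. That interval must be clear. The clear intervals in this range depend only on $\omega$ and on the packets born after slot $b$. Therefore $\mathbb P[T_b>t]\ge p\,\mathbb P[\nu_b=0]\ge p(1-\mathbb E[\nu_b])$, and
$$\mathbb P[T>t]\ge p(1-\bar\nu).\tag{4.2}$$

Next, consider the event that the added packet and at least one other packet born in slot $b$ are long. It has probability $p(1-e^{-\lambda p})\ge(1-e^{-\lambda})p^2$. Condition on this event, on $\omega$ and on the later packets. For the added packet and one of the other long ones, let $S$ and $S'$ be the sets of clear intervals in our range that are covered by one of their scheduled transmissions.

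These are i.i.d. subsets of a set of size $\nu_b$, so $S=S'$ with probability at least $2^{-\nu_b}$. In that case neither packet has delay at most $t$. Indeed, the first of the two to succeed would cover a clear interval, and the other would be transmitting there too. By Jensen's inequality and (4.1),
$$\mathbb P[T>t]\ge(1-e^{-\lambda})\,p^2\,2^{-\bar\nu}.\tag{4.3}$$
Rounding $t$ down extends (4.2) and (4.3) to real $t$.

Finally, take $y=2\lfloor x/4\rfloor$. For large $x$ we have $p\ge\mathbb P[L\ge x]$, $y\ge2x/5$ and $e^{-\lambda y/4}\le1/\Psi(x/5)$. Consequently
$$\bar\nu\le\frac{25\,t}{2x\Psi(x/5)}.$$
Now (4.2) with $t=x\Psi(x/5)/25$ gives (2.3), and (4.3) gives (2.4). $\square$

### 4.2 Proof of Theorem 2.2 i)

Fix $\ell$ with $p=\mathbb P[L=\ell]>0$, a slot $b$ and a large integer $t$, and condition on $\omega$. Let $S\subset\{b,\dots,b+t-1\}$ be the set of slots that a packet of size $\ell$ born in slot $b$ would occupy if all its attempts failed. Write $\mathbb P[s\notin S]=e^{-z_s}$ with $z_s\in[0,\infty]$. Let $U_k$ be the union of $k$ independent copies of $S$.

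An event of probability $q$ has entropy at most $2\sqrt{q(1-q)}$. By subadditivity of entropy,
$$\operatorname{Ent}(U_k)\le\sum_s2\min\big\{\sqrt{kz_s},\,e^{-kz_s/2}\big\}.$$
For each $s$, the sum of the summand over $k=1,2,4,\dots$ is at most
$$\frac2{1-2^{-1/2}}+2\sum_{i\ge0}e^{-2^{i-1}}<10 .$$
Let $m=\lfloor\frac12\log_2t\rfloor$. Then some $k\in\{1,2,\dots,2^{m-1}\}$ has $\operatorname{Ent}(U_k)\le10t/m$. For an independent copy $U_k'$, Jensen's inequality gives
$$\mathbb P[U_k=U_k']=\sum_u\mathbb P[U_k=u]^2\ge e^{-\operatorname{Ent}(U_k)}\ge e^{-10t/m}.$$

The added packet has size $\ell$, and exactly $2k-1$ other packets of size $\ell$ are born in slot $b$, with probability
$$p\,e^{-\lambda p}\frac{(\lambda p)^{2k-1}}{(2k-1)!}\ge e^{-C\sqrt t\log t}.$$
Split these $2k$ packets into two groups of $k$. If the two unions coincide, none of the packets has delay at most $t$. Indeed, the first to succeed would share a slot with a packet of the other group that is still present.

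Thus $\mathbb P[T_b>t]\ge\exp(-10t/m-C\sqrt t\log t)$, uniformly in $b$ and $\omega$. Since $20\log2<15$, the claim follows. $\square$

### 4.3 A Protocol for Packets of Unit Size

**Proposition 4.1.** *For every $\kappa\in(0,1/e)$ there is a protocol for unit packets with the following property. If the numbers of births in the slots are independent Poisson variables with means at most $\kappa$, then*
$$\mathbb P[T_b>t]\le Ce^{-c\varphi(t)}\quad\text{for all }b\text{ and }t.$$

**Proof.** We use a monotonicity property. Once the schedules are fixed, deleting packets or letting some leave early cannot delay the others. This follows by induction on the slots, since a packet that was alone in a slot is now either gone or still alone. In particular, we may assume that all the means equal $\kappa$.

Choose $\eta>0$ with $e\kappa<1-2\eta$. Divide time into *frames* of $B$ slots. Each frame has $H=\lceil\eta B\rceil$ *tree slots*, $H$ *shared slots* and $B-2H$ *bulk slots*. Steps 1 and 2 analyze the *reserved system*, in which the shared slots are unused. In a *round*, each remaining packet of a specified group transmits in one slot, chosen uniformly from the slots of the round.

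*Step 1: bulk slots.* The packets born in a frame go through $r$ rounds in the bulk slots of the next frame. Round $i$, for $0\le i<r$, has $\lceil\kappa B(1-1/e)^i\rceil$ slots. The rounds use at most $e\kappa B+r$ slots, so they fit when $B$ is large.

When $(1+o(1))w$ balls are thrown into $w$ bins, a fraction $1/e+o(1)$ of them land alone, with probability tending to one. So the number $X$ of packets left after $r$ rounds satisfies $X/B\to\kappa(1-1/e)^r$ in probability as $B\to\infty$. It also converges in mean, since $X$ is at most the number of births. Choose $r$, and then $B$, so that $\mathbb E[X]<H/1024$. As $X$ has all exponential moments, there is $\theta\in(0,1/2]$ with
$$\log\mathbb E[e^{\theta X}]\le\theta H/1024 .$$

*Step 2: tree slots.* Choose an integer $m$ such that $M=mH$ satisfies $z\triangleq\theta M/1024\ge2$. For $j\ge0$, partition time into *level-$j$ blocks* of $8^jm$ consecutive frames. Service at level $0$ is the procedure of Step 1.

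For $j\ge1$, give the tree slots of frame $n$ to level $j$ when $2^{j-1}$ is the largest power of two dividing $n$. Any $8^jm$ consecutive frames then contain exactly $4^jM$ slots of level $j$. Let $d_0=1$ and $d_j=d_{j-1}+8^jm$. The packets born in a level-$j$ block that ends with frame $f$ are served in the level-$j$ slots of frames $f+d_{j-1}+1,\dots,f+d_j$. This service consists of $2^j$ rounds of $2^jM$ slots each. It begins after the eight sub-blocks have finished level $j-1$, and different blocks use different slots.

Call a packet a *$j$-survivor* if, in the reserved system, it is undelivered after its service at level $j$. Since $d_j\le2\cdot8^jm$, every packet with delay greater than
$$D_j\triangleq3\cdot8^jmB$$
is a $j$-survivor. The numbers of $j$-survivors in different level-$j$ blocks are i.i.d. copies of a variable $X_j$. We claim that, with $\theta_*=\theta/2$,
$$\log\mathbb E[e^{\theta_*X_j}]\le Ce^{-(4/3)^j}.\tag{4.4}$$
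By Jensen's inequality, $\mathbb E[X_j]$ then obeys a bound of the same form.

Consider a round with $y$ packets and at least $16y$ slots, and place the packets one at a time. Each lands on an occupied slot with conditional probability at most $1/16$. The number $y'$ of failures is at most twice the number of such landings. Hence, for $0<v\le1/2$,
$$\mathbb E[e^{vy'}]\le\Big(1+\frac{e^{2v}-1}{16}\Big)^y\le e^{vy/4}.\tag{4.5}$$
After $k$ such rounds, iteration gives the bound $\exp(vy4^{-k})$.

Put $\theta_j=\frac\theta2\big(1+(2/3)^j\big)$ and $z_j=\log\mathbb E[e^{\theta_jX_j}]$, so that $z_0\le z$. The number $Y$ of packets entering level $j$ in a block is a sum of eight independent copies of $X_{j-1}$. Use (4.5) when $Y\le2^jM/16$, and use $X_j\le Y$ otherwise. Since $(\theta_{j-1}-\theta_j)2^jM/16=16z(4/3)^j$, Jensen's and Markov's inequalities give
$$e^{z_j}\le\exp\big(8\cdot4^{-2^j}z_{j-1}\big)+\exp\big(8z_{j-1}-16z(4/3)^j\big).$$
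We have $\log(e^u+v)\le u+v$ for $u,v\ge0$. So if $z_{j-1}\le z$, then
$$z_j\le8\cdot4^{-2^j}z+e^{-8z(4/3)^j}\le z .$$
Induction proves (4.4).

*Step 3: shared slots.* A packet born in slot $b'$ has *age* $s-b'+1$ in slot $s$. Call it *eligible* if its age exceeds $D_{j_0}$, where the constant $j_0$ is chosen below. The seed provides i.i.d. variables $u_s$, uniform on $[0,2]$. In a shared slot $s$, each eligible packet of age $A$ transmits with probability $A^{-u_s}$, independently of the others.

This completes the protocol. By monotonicity, a packet that is present with age greater than $D_j$ is a $j$-survivor.

Fix $b$ and a large integer $t$. Let $\mathcal I=\{b,\dots,b+t-1\}$ and $J=8\log t$. We show that the eligible packets in $\mathcal I$ carry little total weight, where weight means logarithmic age, while the shared slots remove weight at a constant rate.

*Step 4: the total weight is small.* Let $Y_j$ count the $j$-survivors born after slot $b-D_{j+1}$ and before slot $b+t$. These births lie in at most $26+t/8^j$ level-$j$ blocks. A packet that is present in $\mathcal I$ with age in $(D_j,D_{j+1}]$ is counted in $Y_j$.

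Let $\mathcal O$ be the event that some packet present in $\mathcal I$ has age greater than $t^8$. For $j_2=\lceil\log_{4/3}t\rceil$ we have $D_{j_2}\le t^8$ when $t$ is large. So (4.4) gives
$$\mathbb P[\mathcal O]\le\sum_{j\ge j_2}\mathbb E[Y_j]\le Ce^{-t}.\tag{4.6}$$

Let $j_1=\lceil\log_{4/3}J\rceil$, and let $Y'$ count the $j_1$-survivors born after slot $b-t^8$ and before slot $b+t$. Define
$$V=\sum_{j=j_0}^{j_1-1}Y_j\log D_{j+1}+JY'.$$
For each packet that is present and eligible somewhere in $\mathcal I$, take the logarithm of its largest age while present in $\mathcal I$. Outside $\mathcal O$, the sum of these logarithms is at most $V$.

Put $\gamma=\eta/40$. The reserved system does not depend on $j_0$. By (4.4) and Chernoff's bound, we can therefore choose $j_0\ge1$ so large that
$$\mathbb P[Y_j>t/j^3]\le Ce^{-\theta_*t/(2j^3)}\quad(j\ge j_0),\qquad\sum_{j\ge j_0}\frac{\log D_{j+1}}{j^3}\le\gamma .$$
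The variable $Y'$ involves at most $3t^8$ blocks, and $e^{-(4/3)^{j_1}}\le t^{-8}$. Hence $\mathbb E[e^{\theta_*Y'}]\le C$, and $\mathbb P[JY'>\gamma t]\le Ce^{-\theta_*\gamma t/J}$. Since $j_1=O(\log\log t)$, a union bound yields
$$\mathbb P[V>2\gamma t]\le Ce^{-ct/\log t}.\tag{4.7}$$

*Step 5: the shared slots remove weight.* Call a shared slot $s\in\mathcal I$ *regular* if, at its start, some eligible packet is present and no packet present has age greater than $t^8$. Let $A_1,\dots,A_k$ be the ages of the eligible packets, and put
$$G_s=\sum_iA_i^{-2},\qquad Q(u)=\prod_i(1-A_i^{-u}).$$
Let $w_s$ be the logarithm of the age of the packet delivered in slot $s$, with $w_s=0$ if there is none. Given the past and $u_s=u$, the mean of $w_s$ is
$$\sum_i(\log A_i)\,A_i^{-u}\prod_{i'\ne i}(1-A_{i'}^{-u})=Q'(u).$$
Since $Q(0)=0$, averaging over $u$ gives
$$\mathbb E[w_s\mid\text{past}]=\tfrac12Q(2)\ge\tfrac12(1-G_s).$$
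In a regular slot $0\le w_s\le J$, so $e^{-w_s/J}\le1-w_s/(2J)$. Therefore $\mathbb E[e^{-w_s/J}\mid\text{past}]\le e^{-(1-G_s)/(4J)}$. It follows that
$$\mathbb E[e^{Z/J}]\le1,\qquad\text{where}\quad Z=\sum_{s\text{ regular}}\Big(\frac{1-G_s}4-w_s\Big).\tag{4.8}$$

Let $\mathcal E$ be the event that some packet born in slot $b$ has delay greater than $t$. On $\mathcal E\setminus\mathcal O$, every shared slot of $\mathcal I$ from $b+D_{j_0}$ onward is regular. There are at least $\eta t/2$ of these slots. Each packet is delivered at most once, so $\sum_sw_s\le V$. Each eligible packet contributes at most $\sum_{A\ge2}A^{-2}<1$ to $\sum_sG_s$ and at least $1$ to $V$, so $\sum_sG_s\le V$.

If also $V\le2\gamma t$, then
$$Z\ge\eta t/8-5V/4\ge\eta t/16 .$$
Now (4.6), (4.7) and Markov's inequality applied to (4.8) give $\mathbb P[\mathcal E]\le Ce^{-ct/\log t}$.

By the Mecke formula, $\kappa\,\mathbb P[T_b>t]$ is the expected number of packets born in slot $b$ whose delay exceeds $t$. By the Cauchy–Schwarz inequality, this is at most $\sqrt{(\kappa+\kappa^2)\,\mathbb P[\mathcal E]}$. Enlarging $C$ covers small $t$. $\square$

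### 4.4 Proof of Proposition 2.2

We divide time into disjoint windows and run Proposition 4.1 separately on each of a family of streams of windows. A packet always starts at the beginning of a window that is long enough to hold it.

*Step 1: the calendar.* Choose $\kappa<1/e$ and $\delta\in(0,1/4)$ such that $\kappa'\triangleq(1-\delta)\kappa>\rho$. Put $Q_j=2^jg(2^j)$. By the assumptions on $g$, we can choose $j_0$ so large that, with $P_{j_0}=\lceil Q_{j_0}\rceil$,
$$\sum_{j>j_0}\frac1{g(2^j)}\le\frac\delta{12},\qquad\frac{\rho P_{j_0}}{\kappa'}+4^{j_0}\le P_{j_0},\qquad3\lambda Q_j\,\mathbb P[L>2^{j-1}]\le\kappa'\quad(j>j_0).\tag{4.9}$$

Let $W_{j_0}$ be a pattern of $P_{j_0}$ slots. For each $\ell\le2^{j_0}$, it contains $\lceil\lambda\mathbb P[L=\ell]P_{j_0}/\kappa'\rceil$ windows of length $\ell$. By (4.9), there is room for all these windows to be disjoint. They have *level* $j_0$.

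For $j>j_0$, form $W_j$ from one or more copies of $W_{j-1}$, followed by a single window of length $2^j$ and level $j$. Use the fewest copies that make the length $P_j$ of $W_j$ at least $Q_j$. Then $P_j\le Q_j+P_{j-1}$. Since $Q_j\ge2Q_{j-1}$, induction gives
$$Q_j\le P_j\le3Q_j .$$

Each pattern is a prefix of the next, so the patterns define an infinite calendar. For every $j\ge j_0$, the calendar is a concatenation of copies of $W_j$ and windows of level above $j$. Call windows of level above $j_0$ *long*. If $L$ is bounded, choose $2^{j_0}$ above its maximum and simply repeat $W_{j_0}$, so that there are no long windows.

*Step 2: streams.* Each window of $W_{j_0}$, together with its repetitions, forms a stream of level $j_0$. A packet of size $\ell\le2^{j_0}$ chooses uniformly among the streams of this level with window length $\ell$. For $j>j_0$, the level-$j$ windows form one stream, which is used by the packets with sizes in $(2^{j-1},2^j]$.

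A stream of level $j$ has one window in each copy of $W_j$. Its arrival rate $\lambda'$ per slot satisfies $\lambda'P_j\le\kappa'$. Moreover, a packet of size $L$ uses a stream with $P_j\le CLg(2L)$.

To smooth the input of a stream, use a deterministic fluid queue. Every slot brings fluid of mass $\lambda'$. Every window of the stream removes, in order of arrival, as much as possible of the fluid that has arrived by its first slot, up to mass $\kappa$. A packet picks a uniform point in the fluid of its birth slot, and it *enters* at the window that removes this point.

The numbers of packets entering at different windows are independent Poisson variables with means at most $\kappa$. After entering, packets follow Proposition 4.1, with the windows of their stream playing the role of slots. Different streams never collide.

*Step 3: most birth slots are good.* It suffices to consider even integers $t$. Call $b$ *good* if every interval $I\ni b$ with $|I|\ge t/2$ has at most $\delta|I|$ slots in long windows.

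Windows of level $i>j_0$ start at least $Q_i$ slots apart, and the first starts after slot $Q_i/2$. So they occupy at most $u/g(2^i)+2^{i+1}$ slots of any interval of length $u$, and at most $3u/g(2^i)$ slots of $\{1,\dots,u\}$.

By the first of these bounds, the long windows with $2^i<\delta t/32$ occupy at most $\delta|I|/12+\delta t/8\le\delta|I|/2$ slots of any $I$ with $|I|\ge t/2$. Let $\mathcal Z$ be the union of the other long windows, and put
$$\sigma=\sum_{i>j_0:\ 2^i\ge\delta t/32}\frac1{g(2^i)}\le\frac\delta{12}.$$
By the second bound, $|\mathcal Z\cap\{1,\dots,u\}|\le3\sigma u$ for every $u$.

Each bad $b\le n$ lies in an interval $I$ with $|I\cap\mathcal Z|>\delta|I|/2$. Such an interval has $|I|\le n$. Otherwise it would lie in $\{1,\dots,2|I|\}$, giving $|I\cap\mathcal Z|\le6\sigma|I|\le\delta|I|/2$. Hence all these intervals lie in $\{1,\dots,2n\}$. A minimal subfamily with the same union covers each slot at most twice. Therefore
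$$\#\{b\le n:\ b\text{ is bad}\}\le\frac4\delta\,\big|\mathcal Z\cap\{1,\dots,2n\}\big|\le\frac{24\sigma n}\delta .\tag{4.10}$$
If $L$ is bounded, every slot is good.

*Step 4: delay from a good slot.* Fix a good $b$ and a stream of level $j$ with $t>8P_j$. An interval $I\ni b$ with $|I|\ge t/2$ contains at least $(1-\delta)|I|/P_j-2$ complete copies of $W_j$. It therefore contains at least that many windows of the stream.

We claim that all the fluid from slot $b$ is removed by windows starting before $b+t/2$. Suppose not. Among these windows, take the last one that left the queue empty, and let $b_0$ be the slot after its first slot. Set $b_0=1$ if there is no such window. Then $b_0\le b$. Every window of the stream starting in $I=\{b_0,\dots,b+t/2-1\}$ removes mass $\kappa$, all of which arrived in slots $b_0,\dots,b$. Thus
$$\kappa\left(\frac{(1-\delta)(b-b_0+t/2)}{P_j}-2\right)\le\lambda'(b-b_0+1)\le\frac{(1-\delta)\kappa\,(b-b_0+1)}{P_j}.$$
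This gives $(1-\delta)(t/2-1)\le2P_j$, which contradicts $t>8P_j$.

So a packet born in slot $b$ enters at a window that starts before $b+t/2$. Since $b$ is good, at most $\delta t\le t/4$ slots of $\{b+t/2,\dots,b+t-1\}$ lie in long windows. This interval therefore contains at least $t/(4P_j)-2$ windows of the stream. Proposition 4.1 now gives
$$\mathbb P[T_b>t\mid L]\le C\exp\big(-c\,\varphi(t/P_j)\big)\le C\exp\left(-c_1\varphi\Big(\frac t{Lg(2L)}\Big)\right).$$
The constants do not depend on the stream, and enlarging $C$ covers the case $t\le8P_j$. Averaging over $L$ and $b$, and adding the bound (4.10) for the bad slots, proves (2.5). $\square$

## References

[1] N. Abramson. The ALOHA system: another alternative for computer communications. *Proc. AFIPS Fall Joint Computer Conference*, 281–285, 1970.

[2] D. Aldous. Ultimate instability of exponential back-off protocol for acknowledgment-based transmission control of random access communication channels. *IEEE Trans. Inform. Theory*, 33(2):219–223, 1987.

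[3] N. Alon, A. Bar-Noy, N. Linial and D. Peleg. A lower bound for radio broadcast. *J. Comput. System Sci.*, 43(2):290–298, 1991.

[4] S. Asmussen, P. Fiorini, L. Lipsky, T. Rolski and R. Sheahan. Asymptotic behavior of total times for jobs that must start over if a failure occurs. *Math. Oper. Res.*, 33(4):932–944, 2008.

[5] R. Bar-Yehuda, O. Goldreich and A. Itai. On the time-complexity of broadcast in multi-hop radio networks: an exponential gap between determinism and randomization. *J. Comput. System Sci.*, 45(1):104–126, 1992.

[6] Z. Cai, K. Chen, S. Du, T. Kopelowitz, S. Pettie and B. Plosk. Contention resolution, with and without a global clock. arXiv:2602.12070, 2026.

[7] P. Fiorini, R. Sheahan and L. Lipsky. On unreliable computing systems when heavy-tails appear as a result of the recovery procedure. *ACM SIGMETRICS Perform. Eval. Rev.*, 33(2), 2005.

[8] L. A. Goldberg and J. Lapinskas. The instability of all backoff protocols. arXiv:2602.21315, 2026.

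[9] L. A. Goldberg, P. D. MacKenzie, M. Paterson and A. Srinivasan. Contention resolution with constant expected delay. *J. ACM*, 47(6):1048–1096, 2000.

[10] P. R. Jelenković and E. D. Skiani. Distribution of the number of retransmissions of bounded documents. arXiv:1210.8421, 2012.

[11] P. R. Jelenković and J. Tan. Characterizing heavy-tailed distributions induced by retransmissions. arXiv:0709.1138, 2007.

[12] P. R. Jelenković and J. Tan. Stability of finite population ALOHA with variable packets. arXiv:0902.4481, 2009.

[13] H. Kneser. Reelle analytische Lösungen der Gleichung $\varphi(\varphi(x))=e^x$ und verwandter Funktionalgleichungen. *J. Reine Angew. Math.*, 187:56–67, 1950.

[14] J. Nair, M. Andreasson, L. L. H. Andrew, S. H. Low and J. C. Doyle. On channel failures, file fragmentation policies, and heavy-tailed completion times. *IEEE/ACM Trans. Networking*, 24(1), 2016.

[15] C. Newport. Radio network lower bounds made easy. arXiv:1405.7300, 2014.

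[16] R. Sheahan, L. Lipsky, P. Fiorini and S. Asmussen. On the completion time distribution for tasks that must restart from the beginning if a failure occurs. *ACM SIGMETRICS Perform. Eval. Rev.*, 34(3), 2006.
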